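\documentclass[11pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\F}{\mathbf{F}_{d}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}
\title[Lamplighters and the spectrum of asymptotic entropies]
{Lamplighters and the spectrum of asymptotic entropies: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tamuz and Zheng proved that, among the asymptotic entropies of the
quotients of a random walk on a free group, only the largest can be
isolated. We give a short elementary proof, based on a lamplighter
over the integers.
\end{abstract}

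\maketitle

\section{Introduction}

Let $\mu$ be a probability measure on a countable group $G$, let
$\xi_1,\xi_2,\ldots$ be independent with law $\mu$, and let
$g_n=\xi_1\cdots\xi_n$ be the resulting random walk. When the Shannon
entropy $H(\mu)$ is finite, the \emph{asymptotic entropy} of Avez
\cite{Avez} is
\[
h(G,\mu)=\lim_{n\to\infty}\frac1n H(g_n).
\]
It is positive exactly when the walk has a non-constant bounded
harmonic function \cite{KV}.

Each quotient $\Gamma$ of $G$ carries the image of this walk, whose
asymptotic entropy we denote by $h(\Gamma,\mu)$. These numbers form the
\emph{spectrum}
\[
\mathfrak{H}(G,\mu)=\{h(G/N,\mu):\ N\trianglelefteq G\}.
\]
We are concerned with the free group $\F$ on a basis $S$ of size
$d\ge2$, with word length $|\cdot|$. The measure $\mu$ has \emph{finite
first moment} if $\E|\xi_1|<\infty$. It is \emph{non-degenerate} if every
group element is a product of elements of its support.

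The purpose of this note is to give a simple proof of the main theorem
of \cite{TZ}.

\begin{theorem}[Tamuz--Zheng]\label{main}
Fix $d\ge2$ and a non-degenerate probability measure $\mu$ of finite
first moment on $\F$. For every quotient $\Gamma=\F/N$ with
$N\neq\{e\}$ and every $\epsilon>0$, there is an intermediate quotient
$\F\twoheadrightarrow\tilde\Gamma\twoheadrightarrow\Gamma$ with
\[
h(\Gamma,\mu)<h(\tilde\Gamma,\mu)<h(\Gamma,\mu)+\epsilon .
\]
Consequently, no point of $\mathfrak{H}(\F,\mu)$ other than its maximum
is isolated.
\end{theorem}

The main step is to find a quotient of small entropy in which $N$
remains large.

\begin{proposition}\label{key}
Let $\mu$ be a probability measure of finite first moment on $\F$,
$d\ge2$. Given a normal subgroup $N\ne\{e\}$ and $\epsilon>0$, there is
an epimorphism $\pi:\F\to\Lambda$ such that
\begin{description}
\item[(i)] $\pi(N)$ contains a free group of rank two;
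\item[(ii)] $h(\Lambda,\mu)<\epsilon$.
\end{description}
\end{proposition}

To describe $\Lambda$, picture a walker on $\Z$ who carries an element
of $A*B$, where $A$ and $B$ are two copies of a finite group. The walker
multiplies this element by elements of $A$ while to the right of $L$,
by elements of $B$ while to the left of $-L$, and leaves it alone in
between. Suitable conjugates of an element of $N$ reach the two sides,
which gives (i). On the other hand, a word that cannot cross the gap
uses only one of the two finite groups, wherever it starts, so such
words give only $e^{O(L)}$ elements of $\Lambda$. If the drift on $\Z$
is small, the random walk needs a large multiple of $L$ steps to cross,
which gives (ii).

Section \ref{sec:prelim} lists the textbook facts that we use.
Proposition \ref{key} is proved in Section \ref{sec:groups}, and
Theorem \ref{main} in Section \ref{sec:proof}.

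\subsection{Earlier constructions}

We keep the plan of \cite{TZ}, which is to take the diagonal product of
$\Gamma$ with an auxiliary group of small entropy. In \cite{TZ} the
auxiliary groups are built from the Fabrykowski--Gupta group. The
argument there uses the subexponential growth and branch structure of
that group, Ab\'ert's criterion for the absence of laws, and a criterion
for essential freeness of the action on the Poisson boundary. None of
these is needed here.

The closest later work that we know of is by Kassabov and Pak \cite{KP}.
They treat several monotone parameters by means of decorated Grigorchuk
groups, and their Lemma~5.1 on isolated points combines these groups
with residual finiteness of $\F$. They obtain strict inequalities
between entropies from a theorem of Kaimanovich \cite{Kai}: dividing by
a non-amenable normal subgroup lowers the entropy. We also use residual
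finiteness and Kaimanovich's theorem, and we include a direct proof of
the case that we need (Lemma \ref{strict}).

The device of placing two finite lamp groups far apart is not new
either. It appears on Schreier graphs in \cite{TZ}, and on $\Z$ in the
work of Brieussel and Zheng \cite{BZ}, whose lamplighters are the model
for ours. Bounding the entropy of a lamplighter by the range of its base
walk goes back to \cite{KV}. What we add is to spread a single finite
quotient of $\F$ over two half-lines, and to choose the map to $\Z$
only afterwards. The first choice makes the group detect $N$. The second
makes the drift small compared with the size of the lamps, for any $\mu$
of finite first moment, symmetric or not.

\subsection{Related spectra}

More is known about Furstenberg entropies of stationary actions. For
ergodic actions of $\F$ they fill the interval $[0,h(\F,\mu)]$. This is
due to Bowen \cite{Bowen} for the simple random walk, and to Hartman and
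Yadin \cite{HY} for finitely supported walks. For $d\ge3$ and measures
with an exponential moment, Dodds and Furman \cite{DF} realize all small
values by essentially free boundaries. These results do not concern
quotient groups and do not give Theorem \ref{main}. The paper \cite{TZ}
also has companion theorems on boundaries and on spectral radii, which
we do not treat.

\section{Preliminaries}\label{sec:prelim}

\subsection{Entropy}

Logarithms are natural. We use the standard properties of Shannon
entropy \cite{CT}. It is subadditive, it is at most the logarithm of the
number of values, and it does not increase when we condition or apply a
function. In particular $h(G,\mu)=\inf_n H(g_n)/n$, and passing to a
quotient does not increase $h$. We also use Pinsker's inequality for
probability measures $p,q$:
\[
\mathrm{KL}(p\|q):=\sum_x p(x)\log\frac{p(x)}{q(x)}
\ \ge\ \frac12\|p-q\|_1^2 .
\]

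Gibbs' inequality states that $H(Z)\le\E[-\log q(Z)]$ for any positive
weights $q$ of total mass at most one. The weights
$q(w)=\frac12(4d)^{-|w|}$ on $\F$ have this property, since there are at
most $(2d)^\ell$ elements of length $\ell$. So every $\F$-valued random
variable $Z$ satisfies
\begin{equation}\label{eq:gibbs}
H(Z)\le\log2+\log(4d)\,\E|Z| .
\end{equation}
In particular, a measure of finite first moment has finite entropy.

\subsection{Free groups and free products}

We need two classical facts.
\begin{description}
\item[(F1)] For every $w\neq e$ in $\F$ there is a homomorphism $\alpha$
from $\F$ to a finite group with $\alpha(w)\ne e$. (Spell the reduced
word $w$ along a segment, and extend the resulting partial injections of
its vertices to permutations.)
\item[(F2)] In a free product $A*B$, the commutators $[a,b]$ with
$a\in A\setminus\{e\}$ and $b\in B\setminus\{e\}$ are a basis of a free
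subgroup \cite[\S I.1.3, Proposition~4]{Serre}. Thus if $a^2\ne e$ and
$b\ne e$, then $\langle a,b\rangle$ contains the free group of rank two
on $[a,b]$ and $[a^2,b]$.
\end{description}

\section{A family of lamplighter quotients}\label{sec:groups}

Fix a homomorphism $\alpha:\F\to A$ to a finite group and a non-zero
homomorphism $\phi:\F\to\Z$. Both will be chosen in Subsection
\ref{sub:choice}. Let $B$ be a second copy of $A$, and let
$\beta:\F\to B$ be the corresponding copy of $\alpha$.

\subsection{The action}

Let $L\ge1$ be an integer. For $x\in\Z$ define a homomorphism
$\lambda_x:\F\to A*B$ by
\[
\lambda_x(w)=
\begin{cases}
\alpha(w)& \text{if } x\ge L,\\
e& \text{if } -L<x<L,\\
\beta(w)& \text{if } x\le -L.
\end{cases}
\]
Let each generator $s\in S$ permute $\Z\times(A*B)$ by
\[
(x,y)\cdot s=\bigl(x+\phi(s),\ y\,\lambda_x(s)\bigr).
\]
Since $\F$ is free, this defines a right action. Let $\Lambda_L$ be the
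resulting group of permutations, and $\pi_L:\F\to\Lambda_L$ the quotient
map. An element $w\in\F$ acts by
\[
(x,y)\cdot w=\bigl(x+\phi(w),\ y\,c(x,w)\bigr)
\]
for some $c(x,w)\in A*B$, and
\begin{equation}\label{eq:cocycle}
c(x,ww')=c(x,w)\,c(x+\phi(w),w').
\end{equation}

If $w=t_1\cdots t_\ell$ is a reduced word in $S\cup S^{-1}$, its
\emph{path from $x$} is the sequence $x_i=x+\phi(t_1\cdots t_i)$,
$0\le i\le\ell$. The path stays within distance
\[
r(w)=\max_{0\le i\le\ell}|\phi(t_1\cdots t_i)|
\]
of $x$. The element $c(x,w)$ is a product of $\ell$ factors. The $i$-th
is $\lambda_{x_{i-1}}(t_i)$ if $t_i\in S$, and $\lambda_{x_i}(t_i)$ if
$t_i\in S^{-1}$. This gives the two properties on which the proof rests.
\begin{description}
\item[(R)] If the path of $w$ from $x$ lies in $(-L,\infty)$, then
$c(x,w)\in A$. If it lies in $[L,\infty)$, then $c(x,w)=\alpha(w)$.
\item[(L)] If it lies in $(-\infty,L)$, then $c(x,w)\in B$. If it lies
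in $(-\infty,-L]$, then $c(x,w)=\beta(w)$.
\end{description}

\begin{lemma}\label{free}
Suppose that a normal subgroup $N$ of $\F$ contains an element $z$ with
$\phi(z)=0$ and $\alpha(z)^2\ne e$. Then $\pi_L(N)$ contains a free
group of rank two, for every $L$.
\end{lemma}

\begin{proof}
Choose $t\in S\cup S^{-1}$ with $\phi(t)>0$, and an integer $j$ with
$j\phi(t)\ge L+r(z)$. By (R), the element $a=c(0,t^j)$ lies in $A$, and
$c(j\phi(t),z)=\alpha(z)$. By (L), the element $b=c(0,t^{-j})$ lies in
$B$, and $c(-j\phi(t),z)=\beta(z)$. Since $\phi(z)=0$, equation
\eqref{eq:cocycle} gives
\[
c(0,t^jzt^{-j})=a\,\alpha(z)\,a^{-1}\in A,\qquad
c(0,t^{-j}zt^{j})=b\,\beta(z)\,b^{-1}\in B .
\]
Both elements have order at least three. The map $w\mapsto c(0,w)$ is a
homomorphism on $N\cap\ker\phi$, by \eqref{eq:cocycle}, and it factors
through $\pi_L$. Its image contains these two elements, and hence, by
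(F2), a free group of rank two. Lifting a basis of this group gives a
free subgroup of rank two in $\pi_L(N)$.
\end{proof}

\begin{lemma}\label{count}
The set $\{\pi_L(w):\ r(w)<L\}$ has at most $2L\,|A|^{4L+1}$ elements.
\end{lemma}

\begin{proof}
Let $r(w)<L$. By (R) and (L), we have $c(x,w)\in A$ for $x\ge0$ and
$c(x,w)\in B$ for $x\le0$. Moreover $c(x,w)=\alpha(w)$ for all
$x\ge2L$, and $c(x,w)=\beta(w)$ for all $x\le-2L$. So $\pi_L(w)$ is
determined by the integer $\phi(w)\in(-L,L)$ and the $4L+1$ elements
$c(x,w)$ with $|x|\le2L$, each of which has at most $|A|$ possible
values.
\end{proof}

\subsection{Random walks on $\Lambda_L$}

Let $\mu$ be a probability measure on $\F$ of finite first moment. Put
$C=\max_{s\in S}|\phi(s)|$. Then $|\phi(w)|\le r(w)\le C|w|$, so
$\phi(\xi_1)$ is integrable.

\begin{lemma}\label{small}
If $m$ is a positive integer and $|\E\,\phi(\xi_1)|<1/m$, then
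\[
\limsup_{L\to\infty}h(\Lambda_L,\mu)\le\frac{4\log|A|}{m}.
\]
\end{lemma}

\begin{proof}
The Cayley graph of $\F$ is a tree. Hence every prefix of the reduced
word $g_n$ is the product of $g_{i-1}$ and a prefix of $\xi_i$, for some
$i\le n$ (where $g_0=e$). It follows that
\[
r(g_n)\le\max_{i\le n}|\phi(g_i)|+C\max_{i\le n}|\xi_i| .
\]
By the strong law of large numbers, $\phi(g_n)/n\to\E\,\phi(\xi_1)$ and
$|\xi_n|/n\to0$ almost surely. So $\limsup_n r(g_n)/n<1/m$ almost
surely. From now on let $n=mL$. Then the event
$\Omega_L=\{r(g_n)\ge L\}$ satisfies $\PP(\Omega_L)\to0$ as
$L\to\infty$.

Write $g_n=YZ$, where $(Y,Z)=(e,g_n)$ on $\Omega_L$ and $(Y,Z)=(g_n,e)$
off $\Omega_L$. Since $r(Y)<L$ always, Lemma \ref{count} and
\eqref{eq:gibbs} give
\begin{align*}
n\,h(\Lambda_L,\mu)&\le H(\pi_L(g_n))\le H(\pi_L(Y))+H(Z)\\
&\le (4L+1)\log|A|+\log(4L)+\log(4d)\,\E|Z| .
\end{align*}
It remains to check that $\E|Z|/n\to0$. For every $R>0$,
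\[
\frac{\E|Z|}{n}\le\frac1n\sum_{i=1}^n\E\bigl[|\xi_i|\mathbf 1_{\Omega_L}\bigr]
\le R\,\PP(\Omega_L)+\E\bigl[|\xi_1|\mathbf 1_{\{|\xi_1|>R\}}\bigr].
\]
Let $L\to\infty$, and then $R\to\infty$.
\end{proof}

\subsection{Proof of Proposition \ref{key}}\label{sub:choice}

We choose $z$, $\alpha$, $m$, $\phi$ and $L$, in this order.

Take $w\ne e$ in $N$. The centre of $\F$ is trivial, so $z=[w,s]\neq e$
for some $s\in S$. This element lies in $N$ and in the kernel of every
homomorphism $\F\to\Z$. As $\F$ is torsion-free, (F1) provides a
homomorphism $\alpha$ to a finite group $A$ with $\alpha(z^2)\ne e$. Fix
a positive integer $m$ with $4\log|A|/m<\epsilon$.

For a positive integer $R$, there are $(R+1)^d$ homomorphisms
$\psi:\F\to\Z$ with $\psi(S)\subseteq\{0,\ldots,R\}$, and each satisfies
$|\E\,\psi(\xi_1)|\le R\,\E|\xi_1|$. Since $d\ge2$, for large $R$ two of
them have means less than $1/m$ apart, by the pigeonhole principle.
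Their difference is a non-zero homomorphism $\phi$ with
$|\E\,\phi(\xi_1)|<1/m$.

With these choices, $\pi_L$ satisfies (i) for every $L$ by Lemma
\ref{free}, and (ii) for all large $L$ by Lemma \ref{small}. \qed

\section{Diagonal products and proof of the theorem}\label{sec:proof}

The strict inequality in Theorem \ref{main} comes from the next lemma.
It is essentially a special case of \cite[Theorem~2]{Kai}; see also
\cite{KP}. We prove it directly, by showing that the entropy of the walk
conditioned on its coset grows linearly.

\begin{lemma}\label{strict}
Let $\mu$ be a non-degenerate probability measure of finite entropy on a
countable group $G$. If a normal subgroup $K$ of $G$ contains a free
group of rank two, then $h(G,\mu)>h(G/K,\mu)$.
\end{lemma}

\begin{proof}
Let $u_0,v_0\in K$ be a basis of a free subgroup. By non-degeneracy,
$u_0$, $v_0$ and $e$ lie in the supports of $\mu^{*i}$, $\mu^{*j}$ and
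$\mu^{*l}$ respectively, for some $i,j,l\ge1$. Put $k=ijl$. Then
$u=u_0^{jl}$ and $v=v_0^{il}$ are again a basis of a free subgroup, and
$\nu=\mu^{*k}$ gives mass at least some $\kappa>0$ to each of $e,u,v$.

Let $p$ be a probability measure of finite entropy on $G$, and write
$wp$ for its left translate by $w$. We claim that
\begin{equation}\label{eq:move}
\|p-tp\|_1\ge1\quad\text{for some }t\in\{u,v\}.
\end{equation}
This is the usual paradoxical decomposition. Write each element of $G$
uniquely as $w\tau$, where $w$ is a reduced word in $u,v$ and $\tau$
lies in a fixed set of representatives of the right cosets of
$\langle u,v\rangle$. For $t\in\{u^{\pm1},v^{\pm1}\}$, let $U_t$ be the
set of elements for which $w$ begins with $t$. These four sets are
disjoint, so $p(U_t)+p(U_{t^{-1}})\le\frac12$ for $t=u$ or $t=v$. The
set $G\setminus U_t=tU_{t^{-1}}$ has measure $1-p(U_t)$ under $p$, and
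measure $p(U_{t^{-1}})$ under $tp$. These differ by at least $\frac12$,
which proves \eqref{eq:move}.

Let $\bar p$ be the image of $p$ in $G/K$, and set
$D(p)=H(p)-H(\bar p)$. This is the conditional entropy $H(X\mid XK)$ of
a sample $X$ from $p$. It is invariant under left translations of $p$.
It is also concave in $p$, because conditioning further on the index of
a countable mixture cannot increase entropy.

Take $t$ as in \eqref{eq:move} and put $q=\frac12(p+tp)$. Since $t$ lies
in the normal subgroup $K$, we have $\bar q=\bar p$. Both $p$ and $tp$
are at $\ell^1$-distance at least $\frac12$ from $q$, so Pinsker's
inequality gives
\[
D(q)-D(p)=H(q)-H(p)
=\tfrac12\mathrm{KL}(p\|q)+\tfrac12\mathrm{KL}(tp\|q)\ge\tfrac18 .
\]
The measure $\nu*p=\sum_w\nu(w)\,wp$ is a convex combination of $q$,
with weight $2\kappa$, and of left translates of $p$. Therefore
$D(\nu*p)\ge D(p)+\kappa/4$. Iterating from the point mass at $e$, we
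obtain $D(\mu^{*kn})\ge n\kappa/4$ for all $n$. Hence
$h(G,\mu)-h(G/K,\mu)\ge\kappa/(4k)>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\pi:\F\to\Lambda$ be given by Proposition \ref{key} for $N$ and
$\epsilon$. Let
\[
\tilde\Gamma=\F/(N\cap\ker\pi)
\]
be the diagonal product of $\Gamma$ and $\Lambda$, that is, the image of
$\F$ in $\Gamma\times\Lambda$. By subadditivity of entropy and (ii),
\[
h(\tilde\Gamma,\mu)\le h(\Gamma,\mu)+h(\Lambda,\mu)<h(\Gamma,\mu)+\epsilon .
\]
The kernel of $\tilde\Gamma\to\Gamma$ is $N/(N\cap\ker\pi)\cong\pi(N)$,
which contains a free group of rank two by (i). The image of $\mu$ in
$\tilde\Gamma$ is non-degenerate and has finite entropy, so Lemma
\ref{strict} gives $h(\tilde\Gamma,\mu)>h(\Gamma,\mu)$.

Finally, the maximum of $\mathfrak{H}(\F,\mu)$ is $h(\F,\mu)$. Any other
point equals $h(\F/N,\mu)$ for some $N\ne\{e\}$, and we have just shown
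that such a point is a limit of larger points of $\mathfrak{H}(\F,\mu)$.
\end{proof}

\end{document}
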